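\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gp}{\mathsf{G}}

\begin{document}

\title{Exact asymptotics of quantum parameter estimation with noisy reference frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A receiver who lacks a classical reference frame can recover part of the quantum Fisher information of a signal by using a quantum reference. We determine how much is lost, for every compact Lie group and for arbitrary mixed states of the signal and the reference. With $n$ copies of the reference the loss is $l_\infty+c/n+O(n^{-2})$, and we give $c$ by a single-copy formula. Each pair of eigenvalues of the signal selects one of the Fisher matrices that interpolate between the symmetric and right logarithmic derivatives of the reference. The usual quantum Fisher information of a reference therefore does not determine its quality. Our lower bound holds for all $n$, and it is an asymptotically exact form of the Wigner--Araki--Yanase--Ozawa bound. We also show that the loss obeys a power law with an integer exponent. For a phase reference we compute this exponent, and find that arbitrarily weak noise can halve it.
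\end{abstract}

\maketitle

\section{Introduction}

A phase, a time or a direction is always measured against a reference frame. If the party who prepares a probe and the party who measures it share no frame, the probe appears averaged over a symmetry group and some of its information is lost. The sender can compensate by enclosing a system that breaks the symmetry, called a quantum reference frame~\cite{BRS,BRST}. In practice this system is finite and noisy, so one needs to know how much precision it recovers.

\v{S}afr\'anek, Ahmadi and Fuentes posed this question in terms of the quantum Fisher information (QFI)~\cite{SAF}. For pure states and a single generator they expressed the loss through covariances, and they characterised the cases of no loss and total loss. They studied the dependence on the size of the reference in examples. Faist et al.\ later found an exact trade-off, with conditions for no loss, for an arbitrary channel~\cite{Faist}. Both treatments start from a pure state.

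The question is tied to the Wigner--Araki--Yanase (WAY) theorem, which limits measurements under a conservation law~\cite{WAY,MS,AJR}. Ozawa bounded the mean-square error of such measurements~\cite{Ozawa}. Tajima and Nagaoka strengthened his bound by replacing the charge variances with QFIs~\cite{TN}. They showed that their bound is asymptotically attained for the worst-case input by a specially designed pure apparatus. Hokkyo and Tajima recently gave bounds for general symmetries~\cite{HT}. These results do not determine the optimal error for a given input and a given mixed apparatus.

Mixed references have meanwhile been studied as resources. The Fisher information of the right logarithmic derivative (RLD) governs their distillation~\cite{Marvian,KM}. Yamaguchi and Tajima proved that a one-parameter family of Fisher matrices determines the rates at which they can be interconverted with vanishing error~\cite{YT}. That theorem does not give the size of the error made when a reference is used.

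In this paper we find this error. Our main result, Theorem~\ref{thm:main}, gives the loss of QFI up to $O(n^{-2})$ for $n$ copies of any reference, any signal and any compact Lie group. The lower bound behind it implies the bound of Ref.~\cite{TN}, and it remains asymptotically exact in cases where that bound is zero. The leading coefficient is built from the matrices of Ref.~\cite{YT}, and each of them thereby acquires a meaning of its own. The proofs rest on an exact reformulation of the loss as an interpolation problem for equivariant polynomials. This reformulation also determines the order of the loss when the $1/n$ term vanishes.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:res} states the results, relates them to conservation laws and to state conversion, and treats three examples. Section~\ref{sec:out} lists what remains open. The proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

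\subsection{Quantum Cram\'er--Rao bound}

A \emph{signal} is a continuously differentiable family of states $\rho_\lambda$ on a finite-dimensional space $S$. We work at a fixed interior value of $\lambda$ and drop the subscript. A dot denotes the derivative in $\lambda$, $P$ is the projector onto the support of $\rho$, and $Q=1-P$. For a Hermitian $X$ we use the seminorm $\|X\|_\rho^2=\Tr(\rho X^2)$. We omit its subscript when the state is clear.

A symmetric logarithmic derivative (SLD) is a Hermitian $L$ with $2\dot\rho=L\rho+\rho L$. It is unique up to adding a Hermitian $M$ with $M\rho=0$. The QFI is
\begin{equation}\label{QFI}
H(\rho)=\|L\|_\rho^2=\max_{X=X^\dagger}\big[2\Tr(\dot\rho X)-\Tr(\rho X^2)\big],
\end{equation}
and $1/H$ is the least variance of a locally unbiased estimator of $\lambda$~\cite{BC}. We use this definition also at points where the rank of a state changes, where it can differ from the Bures metric~\cite{Saf}.

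\subsection{Alignment-free communication}

Alice's and Bob's frames differ by an unknown element $g$ of a compact Lie group $\Gp$. The group acts on $S$ by unitaries $U_g$ with generators $G_a$. It acts on a reference system $R$ by unitaries $V_g$ with generators $T_a$. We take $R$ to be finite-dimensional, except in Appendix~\ref{app:inf}. The time average of Ref.~\cite{SAF} is included, since the closure of a one-parameter unitary group in finite dimension is a torus.

Alice sends the signal together with a reference state $\tau$ that does not depend on $\lambda$. Bob holds $\G[\rho\otimes\tau]$, where $\G$ averages over the joint action of $\Gp$. The \emph{QFI loss} is
\begin{equation}
l(\rho,\tau)=H(\rho)-H(\G[\rho\otimes\tau]),
\end{equation}
and $l(\rho)$ denotes the loss without a reference. We write
\begin{equation}
\partial_aA=-i[G_a,A],\qquad \partial_ab=-i[T_a,b]
\end{equation}
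for operators $A$ on $S$ and $b$ on $R$.

A reference is of no help against its own stabiliser $\Gp_\tau=\{g:V_g\tau V_g^\dagger=\tau\}$. Let $\bar\rho$ be the average of $\rho$ over $\Gp_\tau$. Then $\G[\rho\otimes\tau^{\otimes n}]=\G[\bar\rho\otimes\tau^{\otimes n}]$, so
\begin{equation}\label{split}
l(\rho,\tau^{\otimes n})=l_\infty+l(\bar\rho,\tau^{\otimes n}),\qquad l_\infty=H(\rho)-H(\bar\rho).
\end{equation}
We call $\tau$ \emph{complete} if $\Gp_\tau$ is trivial. In that case $\bar\rho=\rho$ and $l_\infty=0$.

\subsection{Fisher matrices of a reference}

Let $\tau=\sum_\mu s_\mu\ket\mu\bra\mu$, and let $\Pi$ project onto its support. For $0<t<1$ define
\begin{equation}\label{Ft}
(F_t)_{aa'}=\sum_{s_\mu+s_{\mu'}>0}\frac{(s_\mu-s_{\mu'})^2\,\bra{\mu'}T_a\ket\mu\bra\mu T_{a'}\ket{\mu'}}{t s_\mu+(1-t)s_{\mu'}}.
\end{equation}
These are known monotone Fisher matrices~\cite{Petz,Yamagata,YT}. The midpoint $F_{1/2}$ is the usual QFI matrix, and the endpoints give the right and left logarithmic derivatives.

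We need their inverses. For $0\le t\le1$ and a complex vector $v$, put
\begin{equation}\label{Ct}
C_t[v]=\min_b\big\{t\,\Tr(\tau bb^\dagger)+(1-t)\Tr(\tau b^\dagger b)\ :\ \Tr(b\,\partial_a\tau)=v_a\ \text{for all }a\big\}.
\end{equation}
The constraints can be met exactly when $\sum_ax_av_a=0$ for all $x$ in the Lie algebra of $\Gp_\tau$. On such vectors $C_t$ is a nonnegative quadratic form.

The cost in Eq.~\eqref{Ct} is $\sum(ts_\mu+(1-t)s_{\mu'})|b_{\mu\mu'}|^2$. Least squares therefore gives
\begin{equation}
C_t[v]=v^\dagger F_t^{-1}v\qquad(0<t<1),
\end{equation}
with the inverse taken on the range. As a minimum of affine functions of $t$, $C_t[v]$ is concave and upper semicontinuous, hence continuous on $[0,1]$. Replacing $b$ by $b^\dagger$ shows that $C_{1-t}[\bar v]=C_t[v]$.

For $\Gp=U(1)$, $F_t=F_{1-t}$ is a number. Its limit $F_0$ is the RLD Fisher information, and is infinite exactly when $[T,\Pi]\neq0$.

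\section{Parameter estimation with noisy reference frames}\label{sec:res}

\subsection{General framework}

Our starting point is the identity
\begin{equation}\label{var}
l(\rho,\tau)=\min_{X\ \mathrm{invariant}}\|X-L\otimes1\|^2_{\rho\otimes\tau},
\end{equation}
where $X$ is Hermitian and commutes with every $U_g\otimes V_g$. This is an instance of the familiar description of lost Fisher information as a mean-square error; see Ref.~\cite{Tsang} for the general formalism. We prove it in Appendix~\ref{app:first}, together with the following extension of the no-loss conditions of Refs.~\cite{SAF,Faist} to mixed signals.

\begin{theorem}\label{thm:noloss}
Suppose that the rank of $\G[\rho_\lambda]$ is constant near the given $\lambda$. Then $l(\rho)=0$ if and only if $P[U_g,L]P=0$ for all $g\in\Gp$.
\end{theorem}

We now include a reference. Let $\rho=\sum_ip_i\ket i\bra i$, where the basis includes the kernel. For a $\Gp_\tau$-invariant observable $A$ on $S$, let $v^{ij}$ be the vector with components $\bra i\partial_aA\ket j$. Define
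\begin{equation}\label{E}
\E_\rho(A)=\sum_{p_i+p_j>0}\frac{p_i+p_j}{2}\,C_{t_{ij}}[v^{ij}],\qquad t_{ij}=\frac{p_i}{p_i+p_j}.
\end{equation}
This nonnegative quadratic form measures how hard it is to replace $A$ by an invariant observable.

\begin{theorem}\label{thm:bound}
For every signal, every reference and every $n\ge1$,
\begin{equation}\label{bound}
l(\rho,\tau^{\otimes n})\ \ge\ \min_A\Big\{\|A-L\|_\rho^2+\frac1n\,\E_\rho(A)\Big\},
\end{equation}
where $A$ runs over the $\Gp_\tau$-invariant observables on $S$.
\end{theorem}

The case $n=1$ applies to any reference, including an entangled state of many particles.

\subsection{Many copies of the reference}

The bound~\eqref{bound}, applied to $\bar\rho$, is attained to leading order.

\begin{theorem}\label{thm:main}
For any compact Lie group, any signal and any reference, let
\begin{equation}\label{c}
c(\rho,\tau)=\min\big\{\E_{\bar\rho}(L)\ :\ L\ \text{is a $\Gp_\tau$-invariant SLD of }\bar\rho\big\}.
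\end{equation}
There are constants $\kappa,\kappa'\ge0$, independent of $n$, such that
\begin{equation}\label{main}
\frac{c(\rho,\tau)}{n+\kappa}\ \le\ l(\rho,\tau^{\otimes n})-l_\infty\ \le\ \frac{c(\rho,\tau)}{n}+\frac{\kappa'}{n^2}\qquad\text{for all }n\ge1.
\end{equation}
For large $n$ the upper bound is achieved by an invariant observable that is a sum of terms, each acting on the signal and on a bounded number of copies.
\end{theorem}

Three comments are in order. First, if $\bar\rho$ has full rank then its SLD is unique, and $c$ is the explicit sum~\eqref{E}. Otherwise one minimises a quadratic form over the kernel block of $L$.

Second, the usual QFI of the reference enters only through pairs with $p_i=p_j$. A pair of unequal eigenvalues probes $F_t$ at $t=p_i/(p_i+p_j)$, and a pair with one eigenvalue zero probes an endpoint.

Third, the minimisation can be done in closed form in the setting of Ref.~\cite{SAF}. Let $\Gp=U(1)$, let $\tau$ be complete, and let the signal be $e^{-iK\lambda}\ket\psi$ with $\Var(G)>0$. Write $\tilde G=G-\langle G\rangle$, and let $\Cov$ be the symmetrised covariance in the signal state. Then
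\begin{equation}\label{pure}
c=\frac{16\,\Cov(G,K)^2}{F_{1/2}}+\frac{4\,\Cov(\tilde G^2,K)^2}{\Var(G)\,F_0}.
\end{equation}
The second term is absent for a pure reference. Theorems~\ref{thm:bound} and~\ref{thm:main} and Eq.~\eqref{pure} are proved in Appendix~\ref{app:main}.

It remains to see what happens when $c=0$. Let $\nu$ be the least length of a product $w=G_{a_1}\cdots G_{a_\nu}$ for which
\begin{equation}
P[w,L]P\ne0.
\end{equation}
This number does not depend on the choice of $L$. For a connected group, under the rank condition of Theorem~\ref{thm:noloss}, $\nu$ is finite exactly when $l(\rho)>0$. For the pure signals above, $\nu$ is the least $m$ with $\Cov(G^m,K)\neq0$.

\begin{theorem}\label{thm:power}
Let $\nu<\infty$. For every reference there are an integer $0\le k\le\nu$ and a constant $c_k>0$ such that
\begin{equation}
l(\rho,\tau^{\otimes n})=c_k\,n^{-k}\big(1+O(1/n)\big).
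\end{equation}
If $\Gp=U(1)$ and $\tau$ is complete, the exponent is as follows.
\begin{itemize}
\item[(a)] If $F_0=\infty$, then $k=\nu$.
\item[(b)] If $F_0<\infty$, then $k$ is the least $j$ for which the equations $AG^mP=G^mLP$, $0\le m\le j$, have no Hermitian solution $A$. For a pure signal, $k=\lceil\nu/2\rceil$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:power}. The loss cannot increase with $n$, so it is positive for every $n$: when $\nu<\infty$, no finite-dimensional reference restores all the information.

Every value of $\nu$ occurs. Take $\ket\psi$ uniform on the charges $q=0,\dots,\nu$ and $K=\sum_q(-1)^q\binom{\nu}{q}\ket q\bra q$. A complete pure reference then gives a loss of order $n^{-\nu}$. Any admixture of white noise to that reference changes the order to $n^{-\lceil\nu/2\rceil}$.

\subsection{Relation to conservation laws and to state conversion}

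In Ozawa's model of measurement, the coupling and the pointer observable both commute with the conserved charges~\cite{Ozawa}. The observable actually measured is then an invariant $X$. Conversely, every invariant $X$ can be measured with a pointer on which the group acts trivially. The least squared error in measuring a target $L$ is therefore the right-hand side of Eq.~\eqref{var}.

Our bounds on that expression use only that $L$ is Hermitian. Theorem~\ref{thm:bound} is thus a WAY bound for arbitrary observables and non-Abelian charges. For $n$ copies of a complete apparatus state, the optimal squared error is
\begin{equation}
\frac1n\min_{M\rho=0}\E_\rho(L+M)+O(n^{-2}).
\end{equation}

To compare with earlier bounds, take $\Gp=U(1)$ and $n=1$. Let $F^S$ be the QFI of $\rho$ for the generator $G$. Keeping only the terms $i=j$ in Eq.~\eqref{E} gives $\E_\rho(A)\ge\langle\partial A\rangle^2/F_{1/2}$. The Cauchy--Schwarz inequality gives $|\langle\partial(L-A)\rangle|\le\sqrt{F^S}\,\|L-A\|$. Hence
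$|\langle\partial L\rangle|^2\le(F^S+F_{1/2})(\|A-L\|^2+\E_\rho(A))$, and Eq.~\eqref{bound} implies
\begin{equation}\label{TN}
l\ \ge\ \frac{|\langle[G,L]\rangle|^2}{F^S+F_{1/2}}.
\end{equation}
This is the inequality of Tajima and Nagaoka~\cite{TN}. It sees only the mean of the commutator $[G,L]$, whereas the optimal error depends on its matrix elements separately.

Theorem~\ref{thm:main} also decides when one reference is better than another for all signals.

\begin{theorem}\label{thm:order}
Let $\tau$ and $\tau'$ be complete, and let $r>0$. Then $r\,c(\rho,\tau)\le c(\rho,\tau')$ holds for all signals, on all systems $S$, if and only if $F_t(\tau)\ge rF_t(\tau')$ for all $0<t<1$.
\end{theorem}

The proof, in Appendix~\ref{app:order}, shows that each number $v^\dagger F_t^{-1}v$ is a limit of loss coefficients. By Theorem 1 of Ref.~\cite{YT}, the supremum of the $r$ that satisfy these matrix inequalities is the asymptotic rate of covariant conversion from $\tau$ to $\tau'$. For $\dim\Gp\ge1$ that rate therefore equals $\inf_\rho c(\rho,\tau')/c(\rho,\tau)$, taken over signals with $c(\rho,\tau)>0$.

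\subsection{Examples}

\subsubsection{Example (I): A noisy local oscillator}

Let $G=\ket1\bra1$ and $\rho=\frac12[1+r(\cos\lambda\,\sigma_x+\sin\lambda\,\sigma_y)]$, a qubit with visibility $0<r\le1$. At $\lambda=0$ we have $L=r\sigma_y$ and $\partial L=r\sigma_x$. The latter is diagonal in the eigenbasis of $\rho$, so $c=r^2/F_{1/2}$.

As the reference take a thermal state with mean occupation $\bar n$, displaced by $\alpha$. Summing the geometric series in Eq.~\eqref{Ft} gives
\begin{equation}
F_t=|\alpha|^2\Big(\frac1{\bar n+t}+\frac1{\bar n+1-t}\Big).
\end{equation}
Passive linear optics turns $n$ copies with amplitude $\alpha/\sqrt n$ into one copy with amplitude $\alpha$ and $n-1$ invariant thermal states. The loss is also monotone in $|\alpha|$, since a beam splitter with a thermal input lowers $|\alpha|$ covariantly. Appendix~\ref{app:inf} therefore gives
\begin{equation}
l\sim\frac{r^2(2\bar n+1)}{4|\alpha|^2}\qquad(|\alpha|\to\infty).
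\end{equation}
For $r=1$ and $\bar n=0$ this confirms the coefficient $1/4$ that Ref.~\cite{SAF} obtained from a plot.

\subsubsection{Example (II): Signals that the earlier bound misses}

Keep $G=\ket1\bra1$, and let $\lambda$ rotate the state $\frac12(1+r\sigma_z)$ about the $x$ axis, with $0<r<1$. At $\lambda=0$ we have $H=r^2$ and $L=-r\sigma_y$, so the bound~\eqref{TN} is zero. Now $\partial L$ is off-diagonal, and Theorem~\ref{thm:main} gives
\begin{equation}
\frac{l}{H}=\frac1{nF_t}+O(n^{-2}),\qquad t=\frac{1+r}2 .
\end{equation}

A qubit reference with Bloch vector of length $s$ and polar angle $\theta$ has $F_t=s^2\sin^2\theta/(1-s^2r^2)$. Compare $(s,\theta)=(4/5,\pi/2)$ with $(s,\theta)=(1,\pi/4)$. The first has the larger QFI, $16/25$ against $1/2$. Nevertheless the second gives the smaller loss for large $n$ whenever $r^2>7/16$.

Reference~\cite{SAF} also gives a qutrit with $\Cov(G,K)=0$ that loses all its information without a reference. It has $G=\mathrm{diag}(6,3,4)$, $K=\mathrm{diag}(0,0,1)$ and populations $(\frac16,\frac13,\frac12)$. Here $\Var(G)=1$ and $\Cov(\tilde G^2,K)=-\frac12$, so Eq.~\eqref{pure} gives $c=1/F_0$. With equatorial qubits as the reference, the loss is $(1-s^2)/(s^2n)+O(n^{-2})$. At $s=1$ it is exactly of order $n^{-2}$, by Theorem~\ref{thm:power}.

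\subsubsection{Example (III): A direction carried by noisy spins}

Let $\Gp=SU(2)$, let the signal be a qubit, and let $\tau=\frac12(1+s\sigma_z)$ with $0<s\le1$. The stabiliser consists of the rotations about $z$. Thus $\bar\rho=\frac12(1+z\sigma_z)$ with $z=\langle\sigma_z\rangle$, and $l_\infty$ is the loss for a shared $z$ axis, the case treated in Ref.~\cite{SAF}.

For $|z|<1$ the SLD of $\bar\rho$ is $\ell(\sigma_z-z)$ with $\ell=\dot z/(1-z^2)$. The only nonzero vectors in Eq.~\eqref{E} are $v^{01}=\ell(i,1,0)$ and its conjugate. The minimiser in Eq.~\eqref{Ct} is $b=(2\ell/s)\ket1\bra0$. Equations~\eqref{c} and~\eqref{bound} give
\begin{equation}
\frac{c}{H(\bar\rho)}=\Delta:=\frac{2(1-sz)}{s^2(1-z^2)},\qquad \frac{l-l_\infty}{H(\bar\rho)}\ge\frac{\Delta}{n+\Delta}.
\end{equation}
The lack of symmetry under $z\to-z$ comes from the imaginary part of $F_t$.

For $s=1$ this can be checked directly. Bob's only information is the total spin, which is $(n-1)/2$ with probability $\frac n{n+1}\frac{1-z}2$ and $(n+1)/2$ otherwise. The relative loss is then $2/(2+n(1+z))$, so the lower bound is an equality for every $n$.

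\section{Discussion and outlook}\label{sec:out}

We have determined the precision lost with many copies of a quantum reference, without assuming that either state is pure or that the group is Abelian. The answer depends on the whole family $F_t$, and the spectrum of the signal decides which members matter. The same formula gives the optimal mean-square error of a measurement under conservation laws.

Several questions remain. For $k\ge2$ the constant $c_k$ is the value of a finite-dimensional quadratic problem, which we have not solved in closed form. We have made the higher exponents explicit only for $U(1)$. For correlated references we have the lower bound but no matching construction. Finally, our results concern local estimation, and the constants in the error terms depend on the signal and the reference.

\appendix

\section{Proof of Eq.~\eqref{var} and Theorem~\ref{thm:noloss}}\label{app:first}

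Put $\omega=\rho\otimes\tau$. By Eq.~\eqref{QFI},
\begin{equation}
H(\G[\omega])=\max_X\big\{2\Tr(\dot\omega\,\G[X])-\Tr(\omega\,\G[X^2])\big\}.
\end{equation}
Since $\G[X^2]-\G[X]^2=\G[(X-\G[X])^2]\ge0$, we may restrict to invariant $X$. The bracket then equals $\|L\|^2-\|X-L\otimes1\|^2$, which proves Eq.~\eqref{var}.

It follows that $l(\rho)=0$ exactly when some invariant Hermitian $X$ satisfies $XP=LP$. In that case $P[U_g,L]P=P[U_g,X]P=0$.

For the converse, let $N_\lambda$ project onto the kernel of $\G[\rho_\lambda]$. By the rank condition it is differentiable, and both $N$ and $\dot N$ are invariant. Differentiating $N_\lambda\rho_\lambda=0$ gives $NLP=-2\dot NP$.

The range of $1-N$ consists of the finite sums $u=\sum_iU_{g_i}x_i$ with $Px_i=x_i$. We set $X_0u=\sum_iU_{g_i}Lx_i$ and check that this is well defined. First, $N\sum_iU_{g_i}Lx_i=-2\dot Nu$. Second, for $Py=y$ the hypothesis gives
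\begin{equation}\label{sym}
\Big\langle U_hy,\sum_iU_{g_i}Lx_i\Big\rangle=\langle U_hLy,u\rangle .
\end{equation}
So the sum vanishes when $u=0$.

Extend $X_0$ by zero on the range of $N$. It commutes with the group, and Eq.~\eqref{sym} shows that $(1-N)X_0$ is Hermitian. Then $X=X_0+X_0^\dagger-(1-N)X_0$ is Hermitian and invariant, and $XP=LP$.

\section{The loss in terms of equivariant polynomials}\label{app:poly}

Consider polynomial maps $f$ from the Hermitian unit-trace matrices $\zeta$ on $R$ to the observables on $S$. Call $f$ \emph{equivariant} if $f(V_g\zeta V_g^\dagger)=U_gf(\zeta)U_g^\dagger$. For traceless $\delta$ write
\begin{equation}\label{taylor}
f(\tau+\delta)=f_0+\sum_{j\ge1}\Tr_{R^{\otimes j}}\big(f_j\,\delta^{\otimes j}\big).
\end{equation}
We require $f_j$ to be Hermitian, symmetric in the $j$ copies of $R$, and \emph{centred}, meaning that its partial expectation in $\tau$ over any one copy vanishes. This fixes $f_j$ uniquely, because every matrix is a multiple of $\tau$ plus a traceless one. We take the seminorm of $f_j$ in the state $\rho\otimes\tau^{\otimes j}$.

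The next lemma applies the decomposition of Hoeffding~\cite{Hoeffding}, in the quantum form of Gu\c{t}\u{a} and Butucea~\cite{GB}, to Eq.~\eqref{var}.

\begin{lemma}\label{lem:exact}
For every $n$,
\begin{equation}\label{exact}
l(\rho,\tau^{\otimes n})=\min_f\Big\{\|f_0-L\|^2+\sum_{j=1}^n\binom nj^{-1}\|f_j\|^2\Big\},
\end{equation}
where $f$ runs over the equivariant polynomials of degree at most $n$.
\end{lemma}

\emph{Proof.} By convexity we may take $X$ in Eq.~\eqref{var} to be symmetric under permutations of the copies. By polarisation, $f(\zeta)=\Tr_{R^{\otimes n}}(X\zeta^{\otimes n})$ is a bijection between such $X$ and polynomials of degree at most $n$. Under this bijection $X$ is invariant exactly when $f$ is equivariant.

Let $E_i$ be the partial expectation in $\tau$ over copy $i$, followed by tensoring with the identity. Since the state $\omega=\rho\otimes\tau^{\otimes n}$ is a product, the $E_i$ are commuting idempotents that are symmetric for the form $\mathrm{Re}\,\Tr(\omega XY)$. Hence
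\begin{equation}
X=\sum_{I\subset\{1,\dots,n\}}X_I,\qquad X_I=\prod_{i\in I}(1-E_i)\prod_{i\notin I}E_i\,X,
\end{equation}
is an orthogonal decomposition. Each $X_I$ is centred on the copies in $I$ and acts trivially on the others. Comparing with Eq.~\eqref{taylor}, $X_I$ is $\binom nj^{-1}f_j$ placed on the copies in $I$, where $j=|I|$. Summing the squared seminorms gives Eq.~\eqref{exact}. $\square$

To construct polynomials, let $\mathcal N$ be the Hilbert--Schmidt orthogonal complement of the $\partial_a\tau$ in the traceless Hermitian matrices.

\begin{lemma}\label{lem:jet}
Let $\phi$ be a smooth $\Gp_\tau$-equivariant map from a neighbourhood of $0$ in $\mathcal N$ to the observables on $S$. Then
\begin{equation}
\Phi\big(V_g(\tau+y)V_g^\dagger\big)=U_g\phi(y)U_g^\dagger
\end{equation}
defines a smooth equivariant map near the orbit of $\tau$. For each $j$, some equivariant polynomial has the same Taylor expansion as $\Phi$ at $\tau$ up to order $j$.
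\end{lemma}

\emph{Proof.} The orbit is a compact submanifold with normal space $\mathcal N$ at $\tau$, and $\Gp$ acts by isometries. By the equivariant tubular neighbourhood theorem~\cite{Bredon}, $(g,y)\mapsto V_g(\tau+y)V_g^\dagger$ induces, for small $\epsilon$, a diffeomorphism from $\Gp\times_{\Gp_\tau}\{|y|<\epsilon\}$ onto a neighbourhood of the orbit. So $\Phi$ is well defined and smooth.

Multiply $\Phi$ by a smooth cutoff in $|y|$ that equals one near $0$, and extend it by zero. On an invariant closed ball with the orbit in its interior, this map is a $C^j$ limit of polynomials, by the Weierstrass theorem. Averaging them over $\Gp$ gives equivariant polynomials with the same limit. The order-$j$ Taylor expansions at $\tau$ of equivariant polynomials form a subspace of a finite-dimensional space. This subspace is closed, so it contains the expansion of $\Phi$. $\square$

\section{Proof of Theorems~\ref{thm:bound} and~\ref{thm:main} and of Eq.~\eqref{pure}}\label{app:main}

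We first show that, for a $\Gp_\tau$-invariant observable $A$,
\begin{equation}\label{EB}
\E_\rho(A)=\min_{B=B^\dagger}\big\{\|B\|^2_{\rho\otimes\tau}\ :\ \Tr_R(B\,\partial_a\tau)=\partial_aA\ \text{for all }a\big\}.
\end{equation}
Write $B=\sum_{ij}\ket i\bra j\otimes B_{ij}$ with $B_{ji}=B_{ij}^\dagger$. Then
\begin{equation}
\|B\|^2=\frac12\sum_{ij}\big[p_i\Tr(\tau B_{ij}B_{ij}^\dagger)+p_j\Tr(\tau B_{ij}^\dagger B_{ij})\big],
\end{equation}
and the constraints read $\Tr(B_{ij}\partial_a\tau)=v^{ij}_a$. They are solvable because $A$ is $\Gp_\tau$-invariant.

Each block is now an instance of Eq.~\eqref{Ct}, and blocks with $p_i=p_j=0$ cost nothing. If $B_{ij}$ is optimal for $(i,j)$, then its adjoint is optimal for $(j,i)$. For $i=j$ we take the Hermitian part. This proves Eq.~\eqref{EB}. It also shows that $\E_\rho$ does not depend on the choice of eigenbasis.

\emph{Theorem~\ref{thm:bound}.} If $f$ is equivariant, then $f_0=f(\tau)$ is $\Gp_\tau$-invariant. Differentiating the equivariance relation at the identity gives $\Tr_R(f_1\partial_a\tau)=\partial_af_0$. Hence $\|f_1\|^2\ge\E_\rho(f_0)$. Dropping the terms with $j\ge2$ in Eq.~\eqref{exact} gives Eq.~\eqref{bound}.

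\emph{Theorem~\ref{thm:main}, lower bound.} By Eq.~\eqref{split} we may assume $\rho=\bar\rho$. Averaging an SLD over $\Gp_\tau$ gives an invariant one. Let $L$ attain the minimum in Eq.~\eqref{c}.

Put $\tilde\E(A)=\min_M\E_\rho(A+M)$, where $M$ runs over the $\Gp_\tau$-invariant observables with $M\rho=0$. This is a nonnegative quadratic form on the $\Gp_\tau$-invariant observables modulo such $M$. On that quotient $\|\cdot\|_\rho$ is a Euclidean norm. Let $\kappa$ be the largest eigenvalue of $\tilde\E$ with respect to this norm. Since $c=\tilde\E(L)$,
\begin{equation}
\sqrt c\le\sqrt{\E_\rho(A)}+\sqrt\kappa\,\|A-L\|\le\sqrt{(n+\kappa)\big(\E_\rho(A)/n+\|A-L\|^2\big)}.
\end{equation}
Theorem~\ref{thm:bound} now gives the lower bound.

\emph{Theorem~\ref{thm:main}, upper bound.} Let $B$ attain the minimum in Eq.~\eqref{EB} for $A=L$. The feasible set and the cost are convex and $\Gp_\tau$-invariant, so by averaging we may take $B$ to be $\Gp_\tau$-invariant. Subtracting its partial expectation in $\tau$ preserves the constraints and does not raise the cost. So we may also take $B$ to be centred.

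Apply Lemma~\ref{lem:jet} to $\phi(y)=L+\Tr_R(By)$. The derivative of $\Phi$ at $\tau$ is $\Tr_R(By)$ in a normal direction $y$. In the tangent direction $\partial_a\tau$ it is $\partial_aL$, which equals $\Tr_R(B\,\partial_a\tau)$. Hence there is an equivariant polynomial with $f_0=L$ and $f_1=B$, of some degree $m$ that does not depend on $n$. For $n\ge m$, Lemma~\ref{lem:exact} gives
\begin{equation}
l(\rho,\tau^{\otimes n})\le\frac cn+\sum_{j=2}^m\binom nj^{-1}\|f_j\|^2=\frac cn+O(n^{-2}).
\end{equation}
The finitely many smaller $n$ are covered by enlarging $\kappa'$. The corresponding observable is the sum of the $X_I$ with $|I|\le m$.

\emph{Equation~\eqref{pure}.} Let $\ket\psi$ be the signal state at the given $\lambda$. Take $L=2\dot\rho$, so that $L\ket\psi=-2i(K-\langle K\rangle)\ket\psi$ and $QLQ=0$. Then $\langle[G^m,L]\rangle=-4i\,\Cov(G^m,K)$. Equation~\eqref{E} becomes
\begin{equation}
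\E_\rho(L+M)=\frac{16\,\Cov(G,K)^2}{F_{1/2}}+\frac{\big|Q\tilde GL\ket\psi-M\tilde G\ket\psi\big|^2}{F_0},
\end{equation}
where $|\cdot|$ is the vector norm. As $M$ varies, $M\tilde G\ket\psi$ runs over all vectors orthogonal to $\ket\psi$ whose overlap with $\tilde G\ket\psi$ is real. The least value of the second numerator is therefore
\begin{equation}
\frac{(\mathrm{Im}\bra\psi\tilde G^2L\ket\psi)^2}{\Var(G)}=\frac{4\,\Cov(\tilde G^2,K)^2}{\Var(G)}.
\end{equation}

\section{Proof of Theorem~\ref{thm:power}}\label{app:power}

\emph{Step 1: the loss is at least of order $n^{-\nu}$.} Choose a product $w$ of length $\nu$ and eigenvectors $x,y$ of $\rho$ with positive eigenvalues such that $\eta=\bra x[w,L]\ket y\ne0$. Form $\hat w$ by replacing each $G_a$ in $w$ with
\begin{equation}
G_a+\sum_{i=1}^n\big(T_a^{(i)}-\Tr(\tau T_a)\big).
\end{equation}
Let $\Omega$ purify $\tau^{\otimes n}$. By the minimality of $\nu$, $\bra{x,\Omega}[\hat w,L]\ket{y,\Omega}=\eta$. Every invariant $X$ commutes with $\hat w$, so
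\begin{equation}\label{eta}
\eta=\bra{x,\Omega}[\hat w,L-X]\ket{y,\Omega}.
\end{equation}

Consider the expectation of a product of $m$ centred sums. A term vanishes unless every copy that occurs in it occurs at least twice, which leaves $O(n^{m/2})$ terms. Thus $\hat w\ket{y,\Omega}$ and $\hat w^\dagger\ket{x,\Omega}$ have norm $O(n^{\nu/2})$. Also $(X-L)\ket{x,\Omega}$ has norm at most $\|X-L\|/\sqrt{p_x}$, and likewise for $y$. Equations~\eqref{eta} and~\eqref{var} now give $l\ge\mathrm{const}\cdot n^{-\nu}$ with a positive constant.

\emph{Step 2: the power law.} Call an equivariant polynomial \emph{exact to order $j$} if
\begin{equation}
\|f_0-L\|=\|f_1\|=\dots=\|f_j\|=0.
\end{equation}
If one exists, Lemma~\ref{lem:exact} gives $l=O(n^{-j-1})$. Let $k\ge0$ be the least $j$ for which none exists. Step 1 shows that $k\le\nu$.

If $k=0$, let $\gamma=\min_f\|f_0-L\|^2>0$. Lemma~\ref{lem:exact} gives $\gamma\le l\le\gamma+O(1/n)$.

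Now let $k\ge1$. Let $J$ be the finite-dimensional space of tuples $(f_0,\dots,f_k)$ that come from equivariant polynomials. Let $Z\subset J$ be the nonempty affine subspace of tuples that are exact to order $k-1$. The minimum $\gamma=\min_Z\|f_k\|^2$ is attained, and it is positive by the definition of $k$. A polynomial that attains it gives
\begin{equation}
l\le\gamma\binom nk^{-1}+O(n^{-k-1}).
\end{equation}

For an arbitrary tuple in $J$ put $\epsilon^2=\|f_0-L\|^2+\sum_{0<j<k}\|f_j\|^2$. This is a nonnegative quadratic function that vanishes exactly on $Z$. The distance of the tuple from $Z$ is therefore at most a constant times $\epsilon$. Hence $\sqrt\gamma\le\|f_k\|+D\epsilon$, where $D$ depends on neither $f$ nor $n$.

For $n\ge2k$ and $j<k$ we have $\binom nj^{-1}\ge\Lambda\binom nk^{-1}$, with $\Lambda=(n-k+1)/k$. Lemma~\ref{lem:exact} and the Cauchy--Schwarz inequality give
\begin{equation}
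l\ge\binom nk^{-1}\min_J\big(\|f_k\|^2+\Lambda\epsilon^2\big)\ge\binom nk^{-1}\frac{\gamma}{1+D^2/\Lambda}.
\end{equation}
This proves the power law, with $c_k=k!\,\gamma$.

\emph{Step 3: a criterion for exactness.} Extend $f$ to complex matrices of unit trace. We claim that $f$ is exact to order $j$ if and only if
\begin{equation}\label{crit}
f(\tau+\delta)P=LP+O(|\delta|^{j+1})\quad\text{for traceless complex $\delta$ with }\Pi\delta=\delta .
\end{equation}
Indeed, $\|f_0-L\|=0$ means $f_0P=LP$. For $m\ge1$, $\|f_m\|=0$ means $f_m(P\otimes\Pi^{\otimes m})=0$. By polarisation this is equivalent to $\Tr_{R^{\otimes m}}(f_m\delta^{\otimes m})P=0$ for all $\delta=\Pi\delta$. Since $f_m$ is centred, it suffices to test traceless $\delta$.

\emph{Step 4: part (a).} Here $[T,\Pi]\ne0$. So there are $x\in\ker\tau$ and an eigenvector $y$ of $T$ with $\bra xT\tau\ket y\ne0$. By the implicit function theorem, the equation
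\begin{equation}
\bra xe^{izT}\zeta\ket y=0
\end{equation}
defines a holomorphic function $z(\zeta)$ near $\tau$ with $z(\tau)=0$. Uniqueness gives it two properties. It vanishes when $\Pi\zeta=\zeta$. And since $y$ is an eigenvector of $T$, $z(e^{-i\theta T}\zeta e^{i\theta T})=z(\zeta)+\theta$ for small real $\theta$. Define a second holomorphic function by $z'(\zeta)=\overline{z(\zeta^\dagger)}$.

For $m<\nu$ the operator $PG^mLP$ is Hermitian. Hence $h_m=G^mLP+PLG^m-PG^mLP$ is Hermitian and satisfies $h_mP=G^mLP$. Put
\begin{equation}
h(u)=\sum_{m<\nu}\frac{u^m}{m!}h_m,\qquad \Phi(\zeta)=e^{-iz'G}\,h\big(i(z'-z)\big)\,e^{izG}.
\end{equation}
For Hermitian $\zeta$ we have $z'=\bar z$, so $\Phi(\zeta)$ is Hermitian. The map $\Phi$ is equivariant under small $\theta$. Near $\tau$ it therefore equals the map that Lemma~\ref{lem:jet} builds from its restriction to $\tau+\mathcal N$.

If $\Pi\zeta=\zeta$, then $z=0$ and
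\begin{equation}
\Phi(\zeta)P=e^{-iz'G}h(iz')P=LP+O(|z'|^\nu).
\end{equation}
By Lemma~\ref{lem:jet} and Eq.~\eqref{crit}, some polynomial is exact to order $\nu-1$. Thus $k\ge\nu$, and so $k=\nu$.

\emph{Step 5: part (b).} Here the support of $\tau$ is invariant. We restrict $R$ to it, so that $\Pi=1$. It is then enough to test Eq.~\eqref{crit} on Hermitian $\delta$.

If $f$ is exact to order $j$, restrict Eq.~\eqref{crit} to the orbit of $\tau$. With $A=f(\tau)$ this gives
\begin{equation}\label{orbit}
e^{-i\theta G}Ae^{i\theta G}P=LP+O(\theta^{j+1}),
\end{equation}
which is equivalent to $AG^mP=G^mLP$ for $0\le m\le j$. Conversely, given such an $A$, apply Lemma~\ref{lem:jet} to the constant map $\phi=A$. Near $\tau$ we get $\Phi(\zeta)=e^{-i\theta(\zeta)G}Ae^{i\theta(\zeta)G}$, where $\theta$ is smooth and $\theta(\tau)=0$. Equation~\eqref{orbit} then implies Eq.~\eqref{crit}. This proves the formula for $k$.

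Finally, let the signal be pure. A Hermitian solution forces $\langle[G^{m+m'},L]\rangle=0$ for $m,m'\le j$, so $2j<\nu$.

Conversely, suppose $2j<\nu$, and let $P_q$ be the spectral projectors of $G$. The numbers $\langle[P_q,L]\rangle$ are not all zero, and their moments in $q$ of orders $0,\dots,\nu-1$ vanish. By the Vandermonde determinant, at least $\nu+1$ of them are nonzero. So $\psi$ contains at least $\nu+1$ charges, and the vectors $\psi,G\psi,\dots,G^j\psi$ are linearly independent.

The map $G^m\psi\mapsto G^mL\psi$ is therefore well defined on their span. Its compression to that span is Hermitian because $2j<\nu$, so it extends to a Hermitian $A$. Hence $k=\lceil\nu/2\rceil$.

\section{Proof of Theorem~\ref{thm:order}}\label{app:order}

For complete references the matrices $F_t$ are invertible. The matrix inequalities are therefore equivalent to $rC_t^{\tau}\le C_t^{\tau'}$ for $0<t<1$. By continuity they extend to the endpoints, and Eqs.~\eqref{E} and~\eqref{c} give the inequality for $c$.

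For the converse, fix $t\in(0,1)$ and a vector $v$. Since $\tau$ is complete, there is an operator $b$ on $R$ with $\Tr(\tau\,\partial_ab)=v_a$. Let $\chi$ be a purification of $\tau$. Take $S$ to be a qubit together with $m$ copies of the purified system, with the group acting only on the copies of $R$. Set
\begin{equation}
\rho=\mathrm{diag}(t,1-t)\otimes\chi^{\otimes m},\qquad L=\ket0\bra1\otimes\frac1m\sum_{i=1}^mb^{(i)}+\mathrm{h.c.}
\end{equation}
Since $\Tr(\rho L)=0$, $L$ is an SLD at $\lambda=0$ of the signal proportional to $e^{\lambda L/2}\rho\,e^{\lambda L/2}$.

For every $M$ with $M\rho=0$,
\begin{equation}
P\,\partial_a(L+M)\,P=v_a\ket0\bra1\otimes\chi^{\otimes m}+\mathrm{h.c.}
\end{equation}
This block contributes exactly $C_t[v]$ to Eq.~\eqref{E}. For $M=0$ the block $Q(\partial_aL)P$ has squared Hilbert--Schmidt norm $O(1/m)$, because it comes from the fluctuation of a mean of $m$ independent terms.

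Thus $c(\rho,\tau'')=C_t^{\tau''}[v]+O(1/m)$ for every complete reference $\tau''$. Applying this to $\tau$ and $\tau'$ and letting $m\to\infty$ gives $rC_t^\tau[v]\le C_t^{\tau'}[v]$.

\section{Infinite-dimensional references}\label{app:inf}

Let $R$ be separable and $V$ strongly continuous. Equation~\eqref{var} then holds with an infimum over bounded $X$. By the Peter--Weyl theorem there are invariant finite-rank projectors $\Pi_d$ increasing to the identity. Define
\begin{equation}
\tau_d=\Pi_d\tau\Pi_d\oplus\Tr[(1-\Pi_d)\tau],
\end{equation}
with trivial group action on the extra dimension.

Each $\tau_d$ is obtained from $\tau$ by a covariant channel, so $l(\rho,\tau^{\otimes n})\le l(\rho,\tau_d^{\otimes n})$. Conversely, a bounded invariant $X$ is the strong limit of its compressions by $\Pi_d^{\otimes n}$. These are invariant and have the same error for $\tau$ and $\tau_d$. Hence
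\begin{equation}\label{lim}
l(\rho,\tau^{\otimes n})=\lim_{d\to\infty}l(\rho,\tau_d^{\otimes n}).
\end{equation}

The stabilisers of the $\tau_d$ decrease to $\Gp_\tau$. A decreasing sequence of closed subgroups of a compact Lie group is eventually constant, so they equal $\Gp_\tau$ for large $d$.

For $\tau_d$, Eq.~\eqref{Ct} is a minimum over $b$ in the algebra generated by the identity and the operators supported on $\Pi_d$. These algebras increase with $d$. So $C_t^{\tau_d}$ decreases to a limit, which we take as the definition of $C_t^\tau$.

By Eq.~\eqref{lim}, Theorem~\ref{thm:bound} and the lower bound in Eq.~\eqref{main} hold for $\tau$. The upper bound for $\tau_d$ gives $\limsup_n n(l-l_\infty)\le c(\rho,\tau_d)$, and $c(\rho,\tau_d)$ decreases to $c(\rho,\tau)$. Therefore
\begin{equation}
\lim_{n\to\infty}n\big[l(\rho,\tau^{\otimes n})-l_\infty\big]=c(\rho,\tau).
\end{equation}

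In Example (I) the generator has finite variance, so the sum~\eqref{Ft} converges. The constraint in Eq.~\eqref{Ct} is then a bounded functional for the seminorm given by the cost. The union of the algebras above is dense for that seminorm, so $C_t[v]=|v|^2/F_t$ still holds for $0<t<1$.

\end{document}
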